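\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Planar graphs and vanishing sums of units on Harnack curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper concerns the height of a vanishing sum of $n$ units on an algebraic curve.
The general bound, due to Voloch and to Brownawell and Masser, is quadratic in $n$,
 and it is an old problem whether it can be made linear.
We solve this problem for sums of monomials on Harnack curves and on very general curves
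 with any given Newton polygon.
The height is at most $2n-\ell-2\leq 2n-5$, where $\ell$ is the lattice perimeter of the polygon,
 and equality occurs on every such curve.
This extends the theorem of Lebl and Peters on the line to curves of every genus.
The proof replaces the Wronskian by a count of sign changes on the graph of a dimer model.
The problem for arbitrary curves is not settled here.
\end{abstract}
\maketitle

\section{Introduction}
Additive relations among functions with few zeros and poles are severely restricted.
Let $X$ be a compact Riemann surface of genus $\gamma$ and let $S\subset X$ be a finite set.
An $S$-unit is a meromorphic function without zeros or poles outside $S$.
We call a relation
\begin{equation}\label{eq:unit}
f_1+\cdots+f_n=0
\end{equation}
 among $S$-units \emph{non-degenerate} if no non-empty proper subsum vanishes and the ratios
 $f_i/f_j$ are not all constant.
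Its \emph{height} is
\[
H=-\sum_{P\in X}\min_i\ord_P f_i .
\]
Generalizing the $abc$ theorem of Stothers and Mason \cite{St, Ma},
 Voloch \cite{Vo} and Brownawell and Masser \cite{BM} proved that a non-degenerate relation satisfies
\begin{equation}\label{eq:BM}
H\leq \binom{n-1}{2}\,(2\gamma-2+\sharp S).
\end{equation}

However, the true size of the constant in (\ref{eq:BM}) is not known.
Browkin and Brzezi\'nski \cite{BB} showed that it is at least $2n-5$, and they proposed this value
 for polynomials, together with an analogue for integers called the $n$-conjecture
 (see \cite{Gra} for a recent discussion).
Even the existence of a constant linear in $n$ is an open problem.
The difficulty is that the proofs of (\ref{eq:BM}) go through the Wronskian of $n-1$ functions,
 whose weight is exactly $\binom{n-1}{2}$.
For the same reason, the gap theorems for lacunary polynomials in \cite{CGKPS, Gre}
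 are quadratic in the number of terms.

There is one curve on which the answer is known.
For the line $1+x+y=0$, Lebl and Peters \cite{LP} proved that a non-degenerate relation among $n$
 monomials in $x$ and $y$ has height at most $2n-5$.
This extended a theorem of D'Angelo, Kos and Riehl \cite{DKR} from CR geometry.
These proofs look at the signs of the coefficients of the quotient by $1+x+y$,
 and they depend on the fact that this polynomial has three terms.
To our knowledge, no linear bound has been proved for a curve which is not derived from the line
 by a substitution.\\

In this paper we obtain the optimal bound for curves with an arbitrary Newton polygon.
The curves to which the argument applies directly are the Harnack curves of Mikhalkin \cite{Mi}
 (see Definition \ref{def:harnack}).
They exist for every convex lattice polygon $\Delta$.
We write $\ell(\Delta)$ for the number of lattice points on the boundary of $\Delta$,
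 so that $\ell(\Delta)\geq 3$.
Our main result is the following (see Theorem \ref{thm:main} and Corollary \ref{cor:general}).

\begin{thm}\label{thm:1}
Let $C\subset(\C^*)^2$ be either a Harnack curve or a very general curve with Newton polygon $\Delta$,
 and let $X$ be its smooth compact model.
Then a non-degenerate relation $(\ref{eq:unit})$ on $X$ in which each $f_i$ is a complex multiple of a
 Laurent monomial in $x,y$ satisfies
\[
H\leq 2n-\ell(\Delta)-2\leq 2n-5.
\]
On each such curve there is a relation for which the first inequality is an equality.
\end{thm}

Note that the factor $2\gamma-2+\sharp S$ has disappeared.
It returns when a relation is pulled back to a covering of $X$, and then we obtain exactly
 the inequality proposed by Browkin and Brzezi\'nski (Remark \ref{rem:cover}).
In every genus there are curves on which equality holds for infinitely many $n$
 (Example \ref{ex:hyp}).
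For very general plane curves the theorem covers all $S$-units.

\begin{thm}\label{thm:2}
Let $X\subset\mathbb P^2$ be a very general curve of degree $d\geq 3$, and let $S$ be the set of its
 $3d$ points on the coordinate lines.
Then every non-degenerate relation among $n$ $S$-units has height at most $2n-3d-2$.
\end{thm}

Here (\ref{eq:BM}) gives only $\binom{n-1}{2}d^2$.
We stress that we do not prove a linear bound for an arbitrary pair $(X,S)$.
The argument uses a planar graph with positive weights, and we have no substitute for it in general.\\

The starting point of the proof is the theorem, going back to Kenyon and Okounkov \cite{KO},
 that a Harnack curve is the spectral curve of a dimer model.
A relation with $n$ terms then becomes a finitely supported function on the black vertices of a periodic
 bipartite graph in the plane, which satisfies the Kasteleyn equation at all but $n$ white vertices.
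Consider the region enclosed by its support, and let $s$ be the excess of the number of white vertices
 over the number of black vertices in this region.
There are three steps.
\begin{enumerate}
\item[Step 1:] We attach to each black vertex a space of logarithmic 1-forms on a rational curve,
 and deduce $s\geq H+1$ by adding up these spaces.
\item[Step 2:] We count sign changes with Euler's formula and obtain $2n\geq s+2+\sharp T$,
 where $T$ is a certain set of vertices on the boundary of the region.
\item[Step 3:] We apply Descartes' rule along the sides of $\Delta$ and obtain
 $\sharp T\geq\ell(\Delta)-1$.
\end{enumerate}
After preparations in Sections \ref{sec:pre} and \ref{sec:orient}, these steps are carried out in
 Sections \ref{sec:rational}, \ref{sec:sign} and \ref{sec:main}, respectively.

Several ingredients have a history.
The functions in Step 1 are the discrete exponentials of Kenyon \cite{Ke},
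 written in terms of the discrete Abel map of Fock \cite{Fo}.
The count in Step 2 is a variant of Cauchy's combinatorial lemma on polyhedra, which was applied to
 discrete harmonic forms by Benjamini and Lov\'asz \cite{BL}.
The idea of counting the places where all contributions have one sign, and the name
 \emph{node} for them, come from \cite{DKR, LP}.
Avenda\~no \cite{Av} used Descartes' rule to give a linear bound for the real zeros of a sparse
 polynomial on a line.
Dimer models also appear together with Descartes' rule in the recent preprint \cite{HD},
 which we do not use.

\section{Preliminary}\label{sec:pre}
In this section we translate the problem into the language of Laurent polynomials, and state the
 results on dimer models that we need.

\subsection{Heights and Newton polygons}
For $\alpha\in\Z^2$ we write $z^\alpha=x^{\alpha_1}y^{\alpha_2}$.
Let $\Delta$ be a convex lattice polygon with non-empty interior.
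For a side $\sigma$ of $\Delta$, let $\ell_\sigma$ be its lattice length, and let
 $\nu_\sigma\colon\Z^2\to\Z$ be the primitive linear form whose minimum on $\Delta$ is attained
 along $\sigma$.
We have $\sum\ell_\sigma=\ell(\Delta)$ and $\sum\ell_\sigma\nu_\sigma=0$.

For a non-zero Laurent polynomial $p$, let $p_\sigma$ be the sum of those terms of $p$ on whose
 exponents $\nu_\sigma$ is minimal.
Then $(pq)_\sigma=p_\sigma q_\sigma$.

\begin{defn}
For a non-empty finite set $A\subset\Z^2$, put
\[
H_\Delta(A)=-\sum_\sigma \ell_\sigma\min_{\alpha\in A}\nu_\sigma(\alpha).
\]
If $A$ is the support of a Laurent polynomial $p$, we also write $H_\Delta(p)$.
\end{defn}

\begin{lem}\label{lem:height}
Let $g$ be an irreducible Laurent polynomial with Newton polygon $\Delta$, and let $X$ be the smooth
 compact model of the curve $g=0$.
\begin{enumerate}
\item $H_\Delta(pq)=H_\Delta(p)+H_\Delta(q)$.
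Moreover $H_\Delta(q)\geq 0$, with equality only when $q$ has one term.
\item $H_\Delta(g)=2\,\sharp(\Delta\cap\Z^2)-\ell(\Delta)-2$.
\item The height on $X$ of the tuple of terms of $p$ is $H_\Delta(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
The additivity is clear, and $H_\Delta$ is invariant under translation.
If $0\in A$, every summand of $H_\Delta(A)$ is non-negative.
They all vanish only if every $\nu_\sigma$ is non-negative on $A$, which means $A=\{0\}$.
This proves (1).
The number $H_\Delta(g)$ is twice the area of $\Delta$, so (2) is Pick's formula.
By the Newton--Puiseux theorem, at each zero or pole $P\in X$ of $x$ or $y$ the function
 $\alpha\mapsto\ord_Pz^\alpha$ equals $k_P\nu_\sigma$ for some side $\sigma$ and some $k_P>0$,
 and the sum of the $k_P$ belonging to $\sigma$ is $\ell_\sigma$.
This gives (3).
\end{proof}

\begin{defn}
A non-zero multiple $p$ of $g$ in $\C[x^{\pm1},y^{\pm1}]$ is \emph{indecomposable} if no non-empty
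 proper subset of its terms adds up to a multiple of $g$.
\end{defn}

Take a non-degenerate relation among $n$ multiples of monomials on the curve $g=0$, and collect the terms
 with the same exponent.
By the non-degeneracy no exponent disappears.
We obtain an indecomposable multiple of $g$ with at most $n$ terms and with the same height.
Thus it suffices to study indecomposable multiples.

\begin{lem}\label{lem:real}
If $g$ is real and has an indecomposable multiple with support $A$, then it has a real
 indecomposable multiple with support $A$.
\end{lem}
\begin{proof}
Let $p$ be the given multiple.
For $I\subset A$, let $p_I$ be the corresponding subsum.
For $\theta\in\R$, the polynomial $\mathrm{Re}(e^{i\theta}p)$, where we take the real part of each
 coefficient, is a multiple of $g$.
If $I$ is non-empty and proper, then $\mathrm{Re}\,p_I$ and $\mathrm{Im}\,p_I$ are not both multiples
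 of $g$.
Hence $\mathrm{Re}(e^{i\theta}p_I)$ is a multiple of $g$ for at most one $\theta$ modulo $\pi$.
This applies in particular to the sets $I$ with one element.
Therefore a general $\theta$ will do.
\end{proof}

\begin{defn}\label{def:harnack}
Let $g$ be a real Laurent polynomial, irreducible over $\C$, whose Newton polygon has non-empty interior.
We call $g$ a \emph{Harnack polynomial}, and its zero set $C\subset(\C^*)^2$ a \emph{Harnack curve},
 if the map $(x,y)\mapsto(|x|,|y|)$ is at most two to one on $C$.
\end{defn}

These are the possibly singular simple Harnack curves of \cite{Mi, MR, KOS}.
By \cite{Mi}, for every $\Delta$ there are smooth ones which are transverse to the toric boundary.
Among such curves the Harnack property is characterized by the topology of the real part,
 so it is preserved by a small real perturbation of the coefficients.
In particular, Harnack polynomials are Zariski dense among the complex polynomials with Newton polygon
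 $\Delta$.

\subsection{Dimer models}
Let $\overline G$ be a finite bipartite graph embedded in $\R^2/\Z^2$ so that all faces are discs.
We assume that it has as many black vertices as white ones.
Let $G\subset\R^2$ be its inverse image, which is a connected graph.
A set of edges of $\overline G$ and its inverse image in $G$ are often denoted by the same letter.

A \emph{corner} of an embedded graph is the sector at a vertex between two cyclically consecutive edges.
These edges are its two \emph{sides}.
A vertex of valence $k$ has $k$ corners.
When $k=1$, the two sides of the corner lie on the same edge.

A \emph{zigzag} is an oriented path which always turns as far as possible to the right at black vertices
 and as far as possible to the left at white vertices.
Taken together, the zigzags run through each edge twice and turn at each corner once.
The graph $G$ is \emph{minimal} if no zigzag of $G$ is closed or crosses itself, and no two zigzags of
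 $G$ cross twice in the same direction.

A \emph{Kasteleyn weighting} is a function $K$ from the edges of $\overline G$ to $\R\setminus\{0\}$
 whose product around each face with $2k$ sides has the sign $(-1)^{k+1}$.
It defines an operator from functions on the black vertices of $G$ to functions on the white vertices
 of $G$ by
\begin{equation}\label{eq:K}
(Kv)(w)=\sum_{e=wb}K(e)v(b),
\end{equation}
 where the sum is over the edges at $w$.

Choose a lift to $G$ of each vertex of $\overline G$.
An edge $e$ of $\overline G$ has a lift joining $b$ to $w+\tau(e)$, where $b$ and $w$ are the chosen
 lifts of its ends and $\tau(e)\in\Z^2$.
We identify a finitely supported function $v$ with the vector of Laurent polynomials
 $\bigl(\sum_\alpha v(b+\alpha)z^\alpha\bigr)_b$, and similarly for functions on white vertices.
Then (\ref{eq:K}) is the multiplication by the square matrix
\[
K(z)=\Bigl(\sum_{e=wb}K(e)z^{\tau(e)}\Bigr)_{w,b}.
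\]
A perfect matching $N$ of $\overline G$ contributes to $\det K(z)$ a term with the exponent
 $\tau(N)=\sum_{e\in N}\tau(e)$.

We will use two known theorems.
The first is due to Kenyon and Okounkov \cite{KO} for curves in $\mathbb P^2$.
For an arbitrary polygon see \cite{GK} and \cite[Theorem 49]{BCT}.

\begin{thm}\label{thm:spectral}
For every Harnack polynomial $g$ there are a minimal graph and a Kasteleyn weighting such that
\[
\det K(x,y)=c\,z^\beta g(\lambda x,\mu y)
\]
 for some $c,\lambda,\mu\in\R\setminus\{0\}$ and $\beta\in\Z^2$.
\end{thm}

The second is the description of the boundary of the Newton polygon of a minimal graph,
 see \cite{Gu, IU, GK} and the survey \cite{Bo}.
In part of this literature minimal graphs are called consistent or properly ordered.

\begin{thm}\label{thm:corner}
Let $G$ be minimal and let $\Delta$ be the convex hull of the points $\tau(N)$, where $N$ runs over the
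 perfect matchings of $\overline G$.
\begin{enumerate}
\item For each vertex $\delta$ of $\Delta$ there is exactly one perfect matching $M_\delta$ with
 $\tau(M_\delta)=\delta$.
In particular, $\Delta$ is the Newton polygon of $\det K(z)$.
\item If $\delta,\delta'$ are the ends of a side $\sigma$, then the disjoint simple cycles which make up
 the symmetric difference $M_\delta\triangle M_{\delta'}$ are zigzags.
Each zigzag of $\overline G$ arises in this way from exactly one side.
\end{enumerate}
\end{thm}

In the situation of (2) we say that these zigzags \emph{belong to} $\sigma$.
It follows that every edge of $\overline G$ lies on exactly two zigzags, and that these belong to different
 sides.
It also follows that every vertex has valence at least two.

In Sections \ref{sec:orient}--\ref{sec:sign} we fix a minimal graph $G$ with polygon $\Delta$.

\section{Orientations associated to the vertices of the polygon}\label{sec:orient}
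Let $\delta$ be a vertex of $\Delta$.
We direct the edges of $M_\delta$ from white to black and all the other edges from black to white.
We call this the \emph{$\delta$-orientation}, and in this section the word directed refers to it.

\subsection{Directed paths}
A simple directed cycle $Y$ of $\overline G$ alternates with respect to $M_\delta$.
Thus $M_\delta\triangle Y$ is another perfect matching, and the homology class of $Y$ is
\[
[Y]=\tau(M_\delta\triangle Y)-\delta.
\]
By Theorem \ref{thm:corner} (1), this is a non-zero point of $\Delta-\delta$.

\begin{lem}\label{lem:cone}
Suppose that there is a directed path of positive length in $G$ from a vertex $a$ to $a+\alpha$.
Then $\alpha$ is a sum of classes of simple directed cycles of $\overline G$, at least one of which passes
 through the image of $a$.
In particular, $G$ has no closed directed path of positive length.
\end{lem}
\begin{proof}
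The image of the path in $\overline G$ is closed, so it decomposes into simple directed cycles.
Since $\delta$ is a vertex of $\Delta$, a non-empty sum of non-zero points of $\Delta-\delta$ is not zero.
\end{proof}

\begin{lem}\label{lem:source}
Let $L$ be any nowhere vanishing function on the edges of $G$, and define $Lv$ as in $(\ref{eq:K})$.
Let $v$ be finitely supported and let $v(b)\neq0$.
Then there is a directed path to $b$ from a white vertex $w$ with $(Lv)(w)\neq0$.
In particular, $L$ is injective on finitely supported functions.
\end{lem}
\begin{proof}
Let $w$ be the vertex matched with $b$ by $M_\delta$.
If $(Lv)(w)\neq0$ we are done.
Otherwise another edge joins $w$ to a vertex $b'$ with $v(b')\neq0$, and $b'\to w\to b$ is a directed
 path.
We repeat the argument with $b'$.
By Lemma \ref{lem:cone} no vertex is met twice, so the process ends.
\end{proof}

\subsection{Zigzags}
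\begin{lem}\label{lem:zigzag}
Let $\sigma$ be a side of $\Delta$ with ends $\delta,\delta'$, and put $u=(\delta'-\delta)/\ell_\sigma$.
\begin{enumerate}
\item Exactly $\ell_\sigma$ zigzags belong to $\sigma$.
In the $\delta$-orientation, each of them is a directed cycle of class $u$.
\item For each such zigzag $Z$, there is an integer valued function $d_Z$ on the vertices of $G$ such that
 for every edge $e=wb$,
\[
d_Z(b)-d_Z(w)=\begin{cases}1,& e\in Z,\\ 0,& e\notin Z.\end{cases}
\]
It satisfies $d_Z(a+\alpha)=d_Z(a)+\nu_\sigma(\alpha)$ for every vertex $a$.
\item Let $\widetilde Z\subset G$ be a lift of $Z$.
It bounds a closed region $\Pi\subset\R^2$, homeomorphic to a half plane, which contains
 $\widetilde Z+\alpha$ whenever $\nu_\sigma(\alpha)\geq0$.
Among the edges not on $\widetilde Z$, those at the black vertices of $\widetilde Z$ lie in $\Pi$,
 and those at its white vertices do not.
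A directed path which starts in $\Pi$ stays in $\Pi$.
\item Every simple directed cycle $Y$ of $\overline G$ with $\nu_\sigma([Y])=0$ is one of the zigzags
 belonging to $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) These zigzags alternate with respect to $M_\delta$, so they are directed cycles.
Their classes are non-zero points of $\Delta-\delta$ with the sum $\delta'-\delta$.
Hence they are positive multiples of $u$.
A non-zero class of a simple closed curve on the torus is primitive, and (1) follows.

(2) Give $Z$ its orientation as a zigzag.
Join the midpoints of its consecutive edges across the corners where it turns.
We obtain a simple closed curve homotopic to $Z$.
It crosses exactly the edges of $Z$, and it always has the black end on its left.
Define $d_Z$ by counting, with signs, the lifts of this curve which are crossed from right to left
 on the way from a base point.
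This function has the required differences, and
\[
d_Z(a+\alpha)=d_Z(a)+\lambda(\alpha),
\]
 where $\lambda$ is the intersection number with $\pm u$.
Thus $\lambda=\pm\nu_\sigma$.
Summing the differences over the edges of a perfect matching $N$ of $\overline G$, we find that
 $\sharp(N\cap Z)+\lambda(\tau(N))$ does not depend on $N$.
The matching $M_\delta$ contains half of the edges of $Z$, which is the largest possible number.
So the minimum of $\lambda$ on $\Delta$ is attained at $\delta$, and $\lambda=\nu_\sigma$.

(3) Let $\Pi$ be the closed region on the left of $\widetilde Z$, oriented as a zigzag.
The assertion on the edges is the definition of a zigzag.
We have $\widetilde Z+\alpha=\widetilde Z$ if $\nu_\sigma(\alpha)=0$.
The other translates are disjoint from $\widetilde Z$, and by the proof of (2) those with
 $\nu_\sigma(\alpha)>0$ lie on its left.
Since $\widetilde Z$ contains the edge of $M_\delta$ at each of its vertices, the edges not on
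 $\widetilde Z$ at its white vertices are directed towards $\widetilde Z$.
Hence a directed path cannot leave $\Pi$.

(4) The class $[Y]$ is a positive multiple of $u$.
If $Y$ were disjoint from all the zigzags belonging to $\sigma$, then $M_{\delta'}\triangle Y$ would be a
 perfect matching with exponent $\delta'+[Y]\notin\Delta$.
So a lift $\widetilde Y$ of $Y$ meets a lift $\widetilde Z$ of one of these zigzags.
Both are invariant under the translation by $[Y]$.
If $Y\neq Z$, it follows that $\widetilde Y$ leaves $\widetilde Z$ and later comes back to it.
But an edge not on $\widetilde Z$ and directed towards $\widetilde Z$ ends at a white vertex, so it does not
 lie in $\Pi$.
This contradicts (3).
\end{proof}

\subsection{Signs of the weights}
\begin{defn}
A weighting $K$ is \emph{normalized at $\delta$} if it is positive on $M_\delta$ and negative on all the
 other edges.
\end{defn}

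\begin{lem}\label{lem:sign}
Let $K$ be a Kasteleyn weighting and put $g=\det K(z)$.
\begin{enumerate}
\item There is a Kasteleyn weighting $K'$ normalized at $\delta$ such that
 $\det K'(x,y)=\pm g(\pm x,\pm y)$ for a suitable choice of signs.
\item If $K$ is normalized at $\delta$, and $\sigma,u$ are as in Lemma \ref{lem:zigzag}, then
\[
g_\sigma=c\,z^\delta\prod_Z(1-a_Zz^u),\qquad
a_Z=\frac{\prod_{e\in Z\setminus M_\delta}|K(e)|}{\prod_{e\in Z\cap M_\delta}K(e)}>0.
\]
Here $c\neq0$, and $Z$ runs over the zigzags belonging to $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $K'$ be the weighting normalized at $\delta$ with $|K'|=|K|$.
Suppose that a face $F$ of $\overline G$ has $2k_F$ sides, $m_F$ of which are in $M_\delta$.
Two consecutive sides are not both in $M_\delta$, and by Lemma \ref{lem:cone} the boundary of a face is not
 directed.
Hence $m_F\leq k_F-1$.
On the other hand, $\sum m_F=2\,\sharp M_\delta$ is the number of vertices of $\overline G$.
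By Euler's formula on the torus, so is $\sum(k_F-1)$.
Therefore $m_F=k_F-1$ for every $F$, and $K'$ is a Kasteleyn weighting.

Now $K'/K$ is a cocycle on the torus with values in $\{\pm1\}$.
So its value on $e=wb$ is $\epsilon(w)\epsilon(b)\chi(\tau(e))$, for some signs $\epsilon$ on the vertices
 of $\overline G$ and some character $\chi\colon\Z^2\to\{\pm1\}$.
This gives the formula for $\det K'$.

(2) The perfect matchings correspond to the collections of disjoint simple directed cycles.
A cycle $Y$ with $2k$ edges contributes the sign $(-1)^{k-1}$ of a cyclic permutation, and it has $k$
 negative weights.
So it multiplies the term of $M_\delta$ in the determinant by $-a_Yz^{[Y]}$, where $a_Y$ is defined as in the
 statement.
Only the cycles with $\nu_\sigma([Y])=0$ contribute to $g_\sigma$, and the formula follows from
 Lemma \ref{lem:zigzag} (1) and (4).
\end{proof}

\section{Linear systems corresponding to black vertices}\label{sec:rational}
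For a finite set $B$ of black vertices of $G$, let $\Gamma_B$ be the subgraph formed by all the edges
 incident to $B$.
Let $W_B$ be its set of white vertices.
The purpose of this section is to prove the following inequality, which involves only the graph.

\begin{prop}\label{prop:excess}
Assume that $\Gamma_B$ is connected.
Let $w_0$ be a white vertex of $G$, and let $A\subset\Z^2$ be a non-empty set with $w_0+A\subset W_B$.
Then
\[
\sharp W_B-\sharp B\geq H_\Delta(A)+1.
\]
\end{prop}

We prove it by computing the dimension of a linear system on an auxiliary rational curve.
Choose distinct complex numbers $t_Z$, one for each zigzag $Z$ of $\overline G$, and normalize the functions
 of Lemma \ref{lem:zigzag} (2) by $d_Z(w_0)=0$.
For a vertex $a$ of $G$, put
\[
\varphi_a(t)=\prod_Z(t-t_Z)^{d_Z(a)}.
\]
Every edge lies on two zigzags and $G$ is connected.
Hence $\sum_Zd_Z$ is $0$ at all white vertices and $2$ at all black vertices.
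In particular, for a white vertex $w$ the function $\varphi_w$ has neither a zero nor a pole at $t=\infty$.

For a non-empty finite set $U$ of white vertices, define a divisor on $\mathbb P^1$ by
\[
D_U=-\sum_Z\Bigl(\min_{w\in U}d_Z(w)\Bigr)[t_Z].
\]
As usual, $L(D)$ denotes the space of rational functions $f$ with $\mathrm{div}f+D\geq0$, together with
 zero.
We have $\varphi_w\in L(D_U)$ for $w\in U$.

\begin{lem}\label{lem:complete}
If $\Gamma_B$ is connected, then the functions $\varphi_w$, $w\in W_B$, span $L(D_{W_B})$.
\end{lem}
\begin{proof}
First let $B=\{b\}$.
Let $e_1,\dots,e_m$ be the edges at $b$ in cyclic order, and let $w_1,\dots,w_m$ be their white ends.
Let $Z_i$ be the zigzag turning at the corner between $e_{i-1}$ and $e_i$, with indices modulo $m$.
The $Z_i$ are distinct, since zigzags are simple cycles of $\overline G$.
The two zigzags through $e_i$ are $Z_i$ and $Z_{i+1}$.
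Therefore
\begin{equation}\label{eq:residue}
(t_{Z_i}-t_{Z_{i+1}})\,\varphi_{w_i}
 =\varphi_b\cdot\Bigl(\frac1{t-t_{Z_i}}-\frac1{t-t_{Z_{i+1}}}\Bigr).
\end{equation}
The expressions in the parentheses, multiplied by $dt$, span the space of 1-forms with logarithmic poles at
 the points $t_{Z_i}$.
Its dimension is $m-1$.
On the other hand, $\min_id_Z(w_i)$ equals $d_Z(b)-1$ if $Z$ is one of the $Z_i$, and $d_Z(b)$ otherwise.
Thus $\deg D_{W_B}=m-2$, which proves the lemma in this case.

Next suppose that two sets $U,U'$ of white vertices have a common element, and that the corresponding
 functions span $L(D_U)$ and $L(D_{U'})$.
Then
\[
L(D_U)\cap L(D_{U'})=L(\min(D_U,D_{U'}))
\]
 is not zero.
On $\mathbb P^1$, a non-zero space $L(D)$ has dimension $\deg D+1$.
So the dimension of $L(D_U)+L(D_{U'})$ is
\[
\deg D_U+\deg D_{U'}-\deg\min(D_U,D_{U'})+1=\deg D_{U\cup U'}+1,
\]
 and this sum is the whole of $L(D_{U\cup U'})$.
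Since $\Gamma_B$ is connected, we can order $B$ so that each vertex after the first has a common neighbour
 with an earlier one.
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:excess}]
In the notation of (\ref{eq:residue}), give the edge $e_i$ the non-zero weight
 $L(e_i)=t_{Z_i}-t_{Z_{i+1}}$, and do the same at every black vertex of $G$.
The sum of (\ref{eq:residue}) over $i$ gives $\sum_iL(e_i)\varphi_{w_i}=0$.
Hence the composition
\[
\C^B\xrightarrow{\;L\;}\C^{W_B}\xrightarrow{\;\varphi\;}L(D_{W_B})
\]
 is zero.
The first map is injective by Lemma \ref{lem:source}, and the second is surjective by
 Lemma \ref{lem:complete}.
Therefore
\[
\sharp W_B-\sharp B\geq\deg D_{W_B}+1\geq\deg D_{w_0+A}+1.
\]
By Lemma \ref{lem:zigzag} (1) and (2), we have $\deg D_{w_0+A}=H_\Delta(A)$.
\end{proof}

\section{Sign changes and the number of sources}\label{sec:sign}
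In this section, $K$ is a Kasteleyn weighting normalized at a vertex $\delta$ of $\Delta$, and we write
 $M=M_\delta$.
Let $v\neq0$ be a real function on the black vertices of $G$ with finite support $B$.
We put $\Gamma=\Gamma_B$ and $W=W_B$, and we assume that $\Gamma$ is connected.

Let $\Omega$ be the unbounded component of $\R^2\setminus\Gamma$.
Let $\widehat B$ and $\widehat W$ be the sets of black and white vertices of $G$ which are not in $\Omega$.
No edge at a vertex of $\widehat B$ meets $\Omega$, and the same is true for a white vertex inside a bounded
 face of $\Gamma$.
Hence $\widehat W=W_{\widehat B}$.
The graph $\Gamma_{\widehat B}$ is connected, because $\Gamma$ and $G$ are connected.

\begin{defn}
A white vertex $w$ is a \emph{source} if $(Kv)(w)\neq0$.
A source is \emph{exposed} if it lies on the boundary of $\Omega$ and is incident to an edge of $\Gamma$
 which is not in $M$.
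We write $T$ for the set of exposed sources.
\end{defn}

\begin{prop}\label{prop:count}
If $v$ has $n$ sources, then
\[
2n\geq\sharp\widehat W-\sharp\widehat B+\sharp T+2.
\]
\end{prop}
\begin{proof}
Give each edge $e=wb$ of $\Gamma$ the sign of $K(e)v(b)$.
We call a corner of $\Gamma$ a \emph{switch} if its two sides have opposite signs, and \emph{steady}
 otherwise.
We first count the switches at the vertices and the steady corners in the bounded faces.

At a black vertex of $\Gamma$, all the edges of $G$ are present.
The edge in $M$ has one sign and all the others have the opposite sign.
So there are exactly two switches, and a black corner is a switch if and only if one of its sides is in $M$.

At a white vertex the number of switches is even.
We call the vertex a \emph{node} if this number is zero.
At a node all the non-zero terms of (\ref{eq:K}) have the same sign, so every node is a source.
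Let $n'$ be the number of nodes.
Then the total number of switches is at least $2(\sharp B+\sharp W-n')$.

Since $\Gamma$ is connected, each of its faces is bounded by one closed walk.
This walk has an even number of corners and an even number of switches.
So the number of its steady corners is even.
Suppose that it is zero.
Then each black corner has exactly one side in $M$, so half of the sides of the walk are in $M$.
The sides of a white corner lie on two different edges, so at most one of them is in $M$.
Hence each white corner also has exactly one side in $M$.
Thus the walk or its reverse is directed, which contradicts Lemma \ref{lem:cone}.
Therefore every face has at least two steady corners.

Let $E$ and $F$ be the numbers of edges and faces of $\Gamma$, and let $s_\infty$ be the number of steady
 corners of the face $\Omega$.
There are $2E$ corners in all, so
\[
2E\geq2(\sharp B+\sharp W-n')+2(F-1)+s_\infty.
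\]
By Euler's formula $\sharp B+\sharp W-E+F=2$, this means
\begin{equation}\label{eq:euler}
2n'\geq s_\infty+2.
\end{equation}

Now we estimate $s_\infty$.
For a white corner $\kappa$ of $\Omega$, let $m(\kappa)$ be the number of its sides in $M$.
Put $s(\kappa)=1$ if $\kappa$ is steady and $s(\kappa)=0$ otherwise.
Black and white corners alternate along the boundary walk of $\Omega$, and each side of the walk belongs to
 one corner of each colour.
Hence the number of black corners with no side in $M$ is $\sum_\kappa(1-m(\kappa))$.
These are the steady black corners, so
\begin{equation}\label{eq:outer}
s_\infty=\sum_\kappa\bigl(1-m(\kappa)+s(\kappa)\bigr).
\end{equation}
Every summand is non-negative.
Indeed, $m(\kappa)=2$ occurs only at a 1-valent vertex of $\Gamma$, and then $s(\kappa)=1$.

We call $w\in\widehat W$ \emph{free} if $M$ matches it with a vertex outside $\widehat B$.
Every vertex of $\widehat B$ is matched with a vertex of $\widehat W$, so there are
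 $\sharp\widehat W-\sharp\widehat B$ free vertices.
The edge of $M$ at a free vertex runs into $\Omega$.
Thus a free vertex carries a corner $\kappa$ of $\Omega$ with $m(\kappa)=0$.
This corner contributes at least $1$ to (\ref{eq:outer}), and it contributes $2$ if the vertex is a node.
An exposed node which is not free carries a corner of $\Omega$ with $m(\kappa)\leq1$ and $s(\kappa)=1$,
 which contributes at least $1$.
So, if $T'\subset T$ is the set of exposed nodes, we have
\[
s_\infty\geq\sharp\widehat W-\sharp\widehat B+\sharp T'.
\]
Finally $n\geq n'+\sharp(T\setminus T')$.
Together with (\ref{eq:euler}), these inequalities prove the proposition.
\end{proof}

\section{Multiples of Harnack polynomials and boundary lattice points}\label{sec:main}
We now return to Laurent polynomials.

\begin{thm}\label{thm:main}
Let $g$ be a Harnack polynomial with Newton polygon $\Delta$, and let $p=gq$ be an indecomposable multiple
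 of $g$ with $n$ terms.
Then
\begin{equation}\label{eq:main}
H_\Delta(p)\leq2n-\ell(\Delta)-2.
\end{equation}
Equivalently, $n\geq\sharp(\Delta\cap\Z^2)+\frac12H_\Delta(q)$.
\end{thm}

The equivalence of the two inequalities follows from Lemma \ref{lem:height}.

\subsection{Proof of the theorem}
The statement is not affected by rescaling $x$ and $y$, or by multiplying $g$ by a non-zero term.
Fix a vertex $\delta$ of $\Delta$.
By Theorem \ref{thm:spectral} and Lemma \ref{lem:sign} (1), we may assume that $g=\det K(z)$ for a Kasteleyn
 weighting normalized at $\delta$ on a minimal graph $G$.
By Lemma \ref{lem:real}, we may assume that $p$ and $q$ are real.
Let $A$ be the support of $p$, and let $A_\sigma$ be the support of $p_\sigma$.

Number the sides of $\Delta$ cyclically as $\sigma_1,\dots,\sigma_r$, so that $\sigma_1$ starts at $\delta$
 and $\sigma_r$ ends at $\delta$.
Take a zigzag belonging to $\sigma_1$ and one belonging to $\sigma_r$.
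Their homology classes are linearly independent, so they have a common vertex.
Both contain the edge $e_0$ of $M_\delta$ at this vertex.
Since an edge lies on only two zigzags, Theorem \ref{thm:corner} (2) gives the following.
\begin{enumerate}
\item[$(\ast)$] The edge $e_0$ lies on no zigzag belonging to $\sigma_2,\dots,\sigma_{r-1}$,
 and it is not in $M_{\delta'}$ for any vertex $\delta'\neq\delta$ of $\Delta$.
\end{enumerate}

Let $w_0\in G$ be the chosen lift of the white end of $e_0$, and let $\mathbf e$ be the corresponding standard
 basis vector.
Using the adjugate matrix, we define a finitely supported function on the black vertices by
\[
v=q\cdot\adj K(z)\,\mathbf e.
\]
Then $K(z)v=p\,\mathbf e$.
In other words, the sources of $v$ are the $n$ vertices $w_0+\alpha$, $\alpha\in A$, and the values of $Kv$
 there are the coefficients of $p$.
Let $B$ be the support of $v$ and put $\Gamma=\Gamma_B$.

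\begin{lem}\label{lem:connected}
The graph $\Gamma$ is connected.
\end{lem}
\begin{proof}
Let $Q$ be the cofactor of $K(z)$ at the entry corresponding to the ends of $e_0$.
It is one of the components of $\adj K(z)\,\mathbf e$.
The terms of $z^{\tau(e_0)}Q$ come from the perfect matchings containing $e_0$.
By Theorem \ref{thm:corner} (1) and $(\ast)$, its support lies in $\Delta$, contains $\delta$, and contains no
 other vertex of $\Delta$.
The Newton polygon of a non-zero multiple of $g$ contains a translate of $\Delta$.
Hence $g$ does not divide $Q$.

Let $v_1,\dots,v_k$ be the restrictions of $v$ to the connected components of $\Gamma$.
The functions $Kv_i$ have disjoint supports, and they are not zero by Lemma \ref{lem:source}.
So $K(z)v_i=p_i\,\mathbf e$, where $p=p_1+\cdots+p_k$ is a partition of the terms of $p$ into non-empty
 subsums.
Multiplying by the adjugate, we obtain $g\,v_i=p_i\adj K(z)\,\mathbf e$.
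Thus $g$ divides $p_iQ$.
Since $g$ is irreducible, it divides $p_i$.
As $p$ is indecomposable, $k=1$.
\end{proof}

Therefore Section \ref{sec:sign} applies to $v$, and we use its notation.
It remains to find sufficiently many exposed sources.

\begin{lem}\label{lem:boundary}
Let $\sigma$ be a side of $\Delta$, let $\delta_1$ be one of its ends, and let $w=w_0+\alpha$ with
 $\alpha\in A_\sigma$.
Then $w$ lies on the boundary of $\Omega$.
Moreover, the following hold.
\begin{enumerate}
\item If a lift $\widetilde Z$ of a zigzag belonging to $\sigma$ passes through $w$, then every edge of
 $\Gamma$ at a white vertex of $\widetilde Z$ lies on $\widetilde Z$.
\item Otherwise, the only edge of $\Gamma$ at $w$ is the one in $M_{\delta_1}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the $\delta_1$-orientation.
By Lemma \ref{lem:source}, each $b\in B$ is the end of a directed path starting at a source.
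The last edge of this path is the only incoming edge at $b$, and any other edge at $b$ extends the path.
So every edge of $\Gamma$ lies on a directed path starting at a source.

In case (1), let $\Pi$ be the region of Lemma \ref{lem:zigzag} (3).
Since $\nu_\sigma(\alpha)$ is the minimum of $\nu_\sigma$ on $A$, all the sources lie in $\Pi$.
Hence $\Gamma\subset\Pi$.
It follows that $\R^2\setminus\Pi\subset\Omega$, so $w$ lies on the boundary of $\Omega$.
The assertion on the edges follows from Lemma \ref{lem:zigzag} (3).

In case (2), suppose that there is a directed path of positive length from a source $w_0+\alpha'$ to $w$.
By Lemma \ref{lem:cone}, $\alpha-\alpha'$ is a sum of classes of simple directed cycles, one of which passes
 through the image of $w_0$.
The form $\nu_\sigma$ is non-negative on these classes, while $\nu_\sigma(\alpha-\alpha')\leq0$.
By Lemma \ref{lem:zigzag} (4), all these cycles are zigzags belonging to $\sigma$.
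This contradicts the assumption of case (2).

Consequently, no directed path of positive length leads from a vertex of $\Gamma$ to $w$.
In particular, no incoming edge at $w$ is in $\Gamma$, which is the assertion on the edges.
Every vertex of $G$ has an incoming edge, so we can follow incoming edges backwards from $w$ indefinitely.
By Lemma \ref{lem:cone} the resulting path is unbounded, and it meets $\Gamma$ only at $w$.
Thus $w$ lies on the boundary of $\Omega$.
\end{proof}

\begin{prop}\label{prop:exposed}
There are at least $\ell(\Delta)-1$ exposed sources.
\end{prop}
\begin{proof}
Let $\sigma$ be any side of $\Delta$, and let $u$ be a primitive vector parallel to it.
Apply Lemma \ref{lem:sign} at an end of $\sigma$.
It shows that $g_\sigma$ is, up to a monomial, a polynomial in $z^u$ with $\ell_\sigma$ real roots of one sign,
 counted with multiplicity.
Since $p_\sigma=g_\sigma q_\sigma$, Descartes' rule gives
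\[
\sharp A_\sigma\geq\ell_\sigma+1.
\]
In particular, each $A_\sigma$ spans a side of the convex hull of $A$.

First let $2\leq j\leq r-1$ and $\alpha\in A_{\sigma_j}$.
The edge of $M_\delta$ at $w_0+\alpha$ is a lift of $e_0$.
By $(\ast)$ and Lemma \ref{lem:boundary}, this edge is not in $\Gamma$, and $w_0+\alpha$ lies on the boundary
 of $\Omega$.
So $w_0+\alpha$ is exposed.
We put $T_j=A_{\sigma_j}$.

Next let $\sigma=\sigma_j$ with $j=1$ or $j=r$, and take $u$ pointing from $\delta$ along $\sigma$.
Fix $\alpha_0\in A_\sigma$, and write
\[
p_\sigma=z^{\alpha_0}\sum_{k\in\Z}c_k\xi^k,\qquad \xi=z^u.
\]
By the choice of $e_0$, a lift $\widetilde Z$ of a zigzag $Z$ belonging to $\sigma$ passes through the vertices
 $w^{(k)}=w_0+\alpha_0+ku$.
It meets them in increasing order of $k$ in the $\delta$-orientation, and it contains no other translate of
 $w_0$.
Let $\rho_k$ be the value of $v$ at the vertex matched with $w^{(k)}$ by $M_\delta$.

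By Lemma \ref{lem:boundary} (1), at a white vertex of $\widetilde Z$ only the two edges on $\widetilde Z$
 contribute to $Kv$.
At the white vertices between $w^{(k-1)}$ and $w^{(k)}$ we have $Kv=0$.
So the value of $v$ at the black vertex just before $w^{(k)}$ is a positive multiple of $\rho_{k-1}$, and
\begin{equation}\label{eq:rec}
c_k=K(e_0)(\rho_k-a_Z\rho_{k-1}),
\end{equation}
 with $a_Z>0$ as in Lemma \ref{lem:sign} (2).
That is, $\sum c_k\xi^k=K(e_0)(1-a_Z\xi)\sum\rho_k\xi^k$.
By Lemma \ref{lem:sign} (2), the left hand side has at least $\ell_\sigma$ positive roots.
Hence $\sum\rho_k\xi^k$ has at least $\ell_\sigma-1$ positive roots, and the sequence $(\rho_k)$ has at least
 $\ell_\sigma-1$ sign changes.

Consider the integers $k$ with $\rho_{k-1}\neq0$ and $\rho_{k-1}\rho_k\leq0$.
There is one for each sign change, and another just after the last non-zero term.
So there are at least $\ell_\sigma$ of them.
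For such $k$ we have $c_k\neq0$ by (\ref{eq:rec}).
Moreover, the edge of $\widetilde Z$ entering $w^{(k)}$ is in $\Gamma$ and is not in $M_\delta$.
By Lemma \ref{lem:boundary}, $w^{(k)}$ is an exposed source.
Let $T_j\subset A_\sigma$ be the set of the corresponding points $\alpha_0+ku$.
If $k$ is the smallest integer with $c_k\neq0$, then $\rho_{k-1}=0$.
So $T_j$ does not contain the first point of $A_\sigma$ in the direction $u$.

Two of the sets $A_{\sigma_j}$ can meet only if the sides are adjacent, and then they have at most one common
 point.
A common point of $A_{\sigma_1}$ and $A_{\sigma_r}$ minimizes $\nu_{\sigma_r}$ on $A_{\sigma_1}$, so it is the
 first point of $A_{\sigma_1}$.
Therefore $T_1\cap T_r=\emptyset$, and
\[
\sharp T\geq\sum_{j=1}^r\sharp T_j-(r-1)\geq\ell(\Delta)+(r-2)-(r-1)=\ell(\Delta)-1.\qedhere
\]
\end{proof}

Now apply Proposition \ref{prop:excess} to $\widehat B$, noting that $w_0+A\subset\widehat W$.
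With Propositions \ref{prop:count} and \ref{prop:exposed}, we obtain
\[
2n\geq(H_\Delta(p)+1)+(\ell(\Delta)-1)+2.
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Very general curves}
The complex Laurent polynomials with Newton polygon $\Delta$ form an irreducible variety.
A property holds for a \emph{very general} one if it holds outside a countable union of proper closed
 subvarieties.

\begin{cor}\label{cor:general}
The inequality $(\ref{eq:main})$ holds for all indecomposable multiples of a very general polynomial with
 Newton polygon $\Delta$.
\end{cor}
\begin{proof}
Let $A\subset\Z^2$ be a finite set with $H_\Delta(A)>2\,\sharp A-\ell(\Delta)-2$.
Let $U_A$ be the set of polynomials with Newton polygon $\Delta$ which have an indecomposable multiple with
 support $A$.
The quotient by such a polynomial of any multiple supported in $A$ has its support in a finite set depending
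 only on $A$ and $\Delta$.
So $U_A$ is constructible by Chevalley's theorem.
If it were dense, it would contain a non-empty Zariski open set, and hence a Harnack polynomial.
This contradicts Theorem \ref{thm:main}.
There are only countably many sets $A$.
\end{proof}

\begin{cor}\label{cor:shortest}
Let $g$ be a Harnack polynomial or a very general polynomial with Newton polygon $\Delta$.
Then every non-zero multiple $gq$ has at least $\sharp(\Delta\cap\Z^2)$ terms.
Equality holds if and only if $q$ has one term, and then $(\ref{eq:main})$ is an equality.
\end{cor}
\begin{proof}
The terms of a non-zero multiple can be partitioned into indecomposable multiples.
The lower bound and the necessity of the condition follow from the second form of (\ref{eq:main}) and
 Lemma \ref{lem:height} (1).
Conversely, $g$ has at most $\sharp(\Delta\cap\Z^2)$ terms.
So it has exactly this many, it is indecomposable, and Lemma \ref{lem:height} (2) applies.
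\end{proof}

Theorem \ref{thm:1} follows from Theorem \ref{thm:main}, these two corollaries and
 Lemma \ref{lem:height} (3).

\begin{proof}[Proof of Theorem \ref{thm:2}]
Here $\ell(\Delta)=3d$.
By Theorem \ref{thm:1}, it suffices to show that every $S$-unit is a multiple of a monomial.
Let $\sum_{P\in S}m_PP$ be a principal divisor.
If $m_P$ is constant on each of the three lines, then the three constants add up to zero, and the divisor is
 that of a monomial.

Fix a system of integers $(m_P)$ which is not constant on one of the lines.
The curves on which it defines a principal divisor, for some labelling of the points on each line, form a
 constructible set.
Suppose that this set is dense.
After changing coordinates, we find a smooth curve $X$ and two fixed lines such that $\sum m_PP$ remains
 principal as the third line $\Lambda$ moves.
Here we may assume $m_P\neq m_{P'}$ for two points $P,P'\in X\cap\Lambda$.
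The monodromy group of $X\cap\Lambda$ is the full symmetric group \cite[Chapter III]{ACGH}.
Continuing along a loop which transposes $P$ and $P'$ and subtracting, we see that $(m_P-m_{P'})(P-P')$ is
 principal.
As $\Lambda$ moves, $(P,P')$ fills an open subset of $X\times X$.
This is impossible, since $X$ has positive genus.
There are countably many systems $(m_P)$, and the theorem follows.
\end{proof}

\begin{rem}\label{rem:cover}
Let $x,y$ be $S'$-units on a curve $X'$ of genus $\gamma'$ which define a map of degree $k$ onto a curve $X$ as
 in Theorem \ref{thm:1}.
Heights are multiplied by $k$.
The functions $x,y$ have at least three zeros and poles on $X$, so the Riemann--Hurwitz formula gives
 $k\leq2\gamma'-2+\sharp S'$.
Hence a non-degenerate relation on $X'$ among $n$ multiples of monomials in $x,y$ satisfies
\[
H\leq(2n-5)(2\gamma'-2+\sharp S').
\]
\end{rem}

\subsection{Examples}
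We end with some examples concerning the sharpness and the scope of Theorem \ref{thm:main}.

\begin{example}\label{ex:hyp}
Let $\Delta$ be the triangle with vertices $(0,1)$, $(0,-1)$ and $(N,0)$, so that $\ell(\Delta)=4$.
After rescaling $y$ and $g$ over $\C$, a polynomial with this Newton polygon has the form
\[
g=y+y^{-1}-F(x),\qquad\deg F=N.
\]
The general such curve has genus $N-1$.
Let $D_k$ be the polynomial with $D_k(y+y^{-1})=y^k+y^{-k}$.
Then
\[
p=y^k+y^{-k}-D_k(F(x))
\]
 is a multiple of $g$ with $H_\Delta(p)=2kN$ and with $n\leq kN+3$ terms.

Suppose that the terms of $p$ are divided into two non-zero multiples of $g$.
Neither of them is a polynomial in $x$ alone, so each contains one of $y^k$ and $y^{-k}$.
Then $y^k$ is a function of $x$ on the curve.
The involution $y\mapsto y^{-1}$ gives $y^{2k}=1$, which is absurd.
So $p$ is indecomposable.
If the curve is Harnack or very general, we obtain
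\[
2kN\leq2n-6\leq2kN.
\]
Thus (\ref{eq:main}) is an equality for every $k$, and the coefficient $2$ of $n$ cannot be lowered even on a
 fixed curve.
\end{example}

\begin{example}
Let $F_0,F_1,F_2$ be real polynomials of degree $d$ whose roots are real and lie in three disjoint intervals,
 one for each polynomial.
Then $(F_1/F_0,F_2/F_0)$ parametrizes a rational Harnack curve of degree $d$, see \cite[Section 4]{KO}.
Consider a non-degenerate identity
\[
\sum_{i=1}^nc_iF_0^{a_{i0}}F_1^{a_{i1}}F_2^{a_{i2}}=0,\qquad a_{i0}+a_{i1}+a_{i2}=D,
\]
 whose terms have no common factor.
Theorem \ref{thm:main} bounds their degree by
\[
dD\leq2n-3d-2.
\]
When the roots are simple, (\ref{eq:BM}) gives only $dD\leq\binom{n-1}{2}(3d-2)$.
The case $d=1$ is the theorem of Lebl and Peters.
\end{example}

\begin{example}
Some assumption on the curve is necessary.
The polynomial $g=1+x^N+y^N$ is an indecomposable multiple of itself with three terms, and $H_\Delta(g)=N^2$.
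Here $2\gamma-2+\sharp S=N^2$ as well.
Therefore a linear bound for arbitrary curves, if there is one, has to retain this factor.
\end{example}

\end{document}
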